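\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Compact universal models for l.c.s. structures]
{Compact universal models for arbitrary locally conformal symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed exact locally conformal symplectic $2n$-manifold with integral Lee form embeds in $S^{4n+1}\times S^1$, and no smaller sphere works in general. We also construct compact universal models, of dimension $4n+4$, without assuming exactness or integrality. For non-exact structures, models with the same Lee periods exist for all $n$ if and only if the exponentials of the periods are algebraic numbers.
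\end{abstract}
\maketitle

\section{Introduction and statement of results}

A \emph{locally conformal symplectic (l.c.s.)} form on a manifold $M$ of dimension $2n\geq4$ is a non-degenerate $2$-form $\Phi$ such that
\[d_\w\Phi:=d\Phi-\w\wedge\Phi=0\]
for a closed $1$-form $\w$. The \emph{Lee form} $\w$ is determined by $\Phi$, and its periods form the \emph{period lattice}, a subgroup of $\R$. The form $\Phi$ has a class $[\Phi]$ in the cohomology $H^2_\w(M)$ of $d_\w$. It is \emph{exact}, with \emph{potential} $\alpha$, if $\Phi=d_\w\alpha$. An embedding $\Psi\colon(M,\Phi)\to(U,\Omega)$ is \emph{conformal} if $\Psi^*\Omega=e^h\Phi$ for a function $h$. The Lee form of $\Omega$ then pulls back to $\w+dh$. Throughout, $n\geq 2$ and closed manifolds are connected.

By the work of Tischler and Gromov \cite{Ti,Gr}, projective spaces are universal for closed integral symplectic manifolds. Marrero, Mart\'{\i}nez Torres and Padr\'on \cite[Theorem 1]{MMP} found an l.c.s. counterpart. They showed that a closed exact l.c.s. $2n$-manifold with period lattice $\Z$ embeds in $S^{2N-1}\times S^1$ for $N\geq4n+2$, in such a way that the Lee form, and the potential up to a constant factor, are induced from the standard ones. They asked for compact models with other period lattices, and for models of non-exact structures.

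Since then Eliashberg and Murphy \cite{EMu}, and Bertelson and Meigniez \cite{BM}, have shown that l.c.s. structures are abundant. We know of no later improvement of the embedding theorem (see the survey \cite{Baz}). Here we find its optimal dimension and remove both of its hypotheses.

Let $\Lambda\subset\R$ be a subgroup with basis $\mu=(\mu_1,\dots,\mu_k)$, $k\geq1$. Consider the unit sphere $S^{2N+k-2}\subset\R^{2N}\times\R^{k-1}$, with coordinates $x_i,y_i,p_2,\dots,p_k$, and the torus $\T^k=\R^k/\Z^k$. On $S^{2N+k-2}\times\T^k$ put
\[\eta_{N,k}=\frac12\sum_{i=1}^N(y_idx_i-x_idy_i)+\sum_{j=2}^kp_jd\theta_j,\qquad
\w_\mu=\sum_{j=1}^k\mu_jd\theta_j,\]
and $\Phi_{N,\mu}=d_{\w_\mu}\eta_{N,k}$. For $\mu=(1)$ this is the model $S^{2N-1}\times S^1$ of \cite{MMP}.

\begin{theorem}\label{thm:exact}
Let $(M,\Phi,\alpha)$ be a closed exact l.c.s. manifold of dimension $2n$ with period lattice $\Lambda$. For every $N\geq2n+1$ there are an embedding $\Psi\colon M\to S^{2N+k-2}\times\T^k$ and a constant $c>0$ such that
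\[\Psi^*(c\eta_{N,k})=\alpha,\qquad\Psi^*\w_\mu=\w,\qquad\Psi^*(c\Phi_{N,\mu})=\Phi.\]
For $\Lambda=\Z$ and every $n\geq2$, the bound $N\geq2n+1$ is optimal, even for conformal embeddings.
\end{theorem}

To treat non-exact structures we need a substitute for the integrality of a symplectic class. Recall that $H^*_\w(M)=H^*(M;\R_\chi)$, where $\R_\chi$ is the local system with monodromy $\chi(\gamma)=\exp\int_\gamma\w$. Let $\Lambda\subset\R$ be a finitely generated subgroup. Let $K=\Q(e^\Lambda)\subset\R$, and let $V\subset\R$ be a finite dimensional $K$-subspace. We say that $(M,\Phi)$ is \emph{of type $(\Lambda,V)$} if
\begin{itemize}
\item the periods of $\w$ lie in $\Lambda$, and
\item a positive multiple of $[\Phi]$ comes from $H^2(M;V_\chi)$.
\end{itemize}
Exact structures are of type $(\Lambda,0)$, and integral symplectic forms are of type $(0,\Q)$. Every closed l.c.s. manifold is of some type, because a cocycle on a finite triangulation takes finitely many values.

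\begin{theorem}\label{thm:general}
For every $n\geq2$ and every pair $(\Lambda,V)$ there is a closed l.c.s. manifold $(U,\Omega)$ of dimension $4n+4$, with Lee form $\vartheta$, which has the following property. For every closed l.c.s. $2n$-manifold $(M,\Phi)$ of type $(\Lambda,V)$ there are an embedding $\Psi\colon M\to U$ and a constant $c>0$ such that
\[\Psi^*(c\Omega)=\Phi,\qquad\Psi^*\vartheta=\w.\]
If only conformal embeddings are required, there is such a model of dimension $4n+2$.
\end{theorem}

A conformally embedded manifold inherits the type of the ambient one. So the dependence on $(\Lambda,V)$ cannot be avoided, and we obtain a characterization.

\begin{corollary}
The members of a family of closed l.c.s. $2n$-manifolds embed conformally in one closed l.c.s. manifold if and only if they have a common type.
\end{corollary}

The period lattice of $U$ may be larger than $\Lambda$. In \cite{MMP} it is proposed that embeddings in universal models should be \emph{full}, meaning that the two lattices agree. Whether this is possible is an arithmetic question.

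\begin{theorem}\label{thm:full}
Let $\Lambda$ have rank $k\geq1$.
\begin{enumerate}
\item If $V=0$, or if $e^\Lambda$ consists of algebraic numbers, then the models in theorem \ref{thm:general} can be chosen with period lattice $\Lambda$.
\item Suppose that $V\neq0$ and that $e^\Lambda$ contains a transcendental number. Suppose also that $k=1$ or $n\geq k+2$. Then no closed l.c.s. manifold with period lattice $\Lambda$, of any dimension, receives conformal embeddings of all closed l.c.s. $2n$-manifolds of type $(\Lambda,V)$ with period lattice $\Lambda$.
\end{enumerate}
\end{theorem}

For instance, full models exist for all types with $\Lambda=\Z\log2$. For $\Lambda=\Z$ they exist only when $V=0$, because $e$ is transcendental.

We rely on three $h$-principles, stated below as (H1)--(H3). Several other ideas are borrowed. The twisting in section \ref{sec:emb} is that of Nash and Gromov (see \cite[\S3.4.2]{Gr} and \cite[Ch.~12]{EM}). L\^e \cite{Le} built universal spaces for closed integral forms from manifolds which retract onto finite pieces of Eilenberg--MacLane spaces, and we follow this plan with local coefficients. In that setting the required finiteness fails in general. We restore it by the device with which Baumslag \cite{Bau} and Remeslennikov embed metabelian groups in finitely presented ones (see \cite{KM} for higher finiteness properties).

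The paper is organized as follows. Section \ref{sec:pot} deals with potential $1$-forms, and theorem \ref{thm:exact} is proved in section \ref{sec:exact}. In section \ref{sec:tw} we construct a finite complex which carries all twisted classes of a given type. Section \ref{sec:emb} shows how to deform maps into conformal embeddings. Theorems \ref{thm:general} and \ref{thm:full} are proved in sections \ref{sec:gen} and \ref{sec:full}. We end with the questions left open.

\section{Universal models for potential 1-forms}\label{sec:pot}

In this section $(M,\Phi,\alpha)$ is a closed exact l.c.s. manifold of dimension $2n$. We first induce $\alpha$ from $\R^{4n-1}$ up to a positive function. Two more dimensions will then absorb the function.

A \emph{formal isocontact immersion} between cooriented contact manifolds $(X,\xi)$ and $(Y,\xi')$ is a fibrewise injective bundle map $TX\to TY$ which restricts to a conformally symplectic map $\xi\to\xi'$ and induces a positive isomorphism $TX/\xi\to TY/\xi'$. Up to a contractible choice it is determined by its restriction to $\xi$. We use Gromov's relative $h$-principle (\cite[\S3.4.3]{Gr}, \cite[\S16.1]{EM}).

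\medskip\noindent\textbf{(H1)} \emph{Let $\dim X<\dim Y$. Suppose that a formal isocontact immersion is the differential of a map $G$ near a closed subpolyhedron $A\subset X$. Then there is an isocontact immersion $X\to Y$ which agrees with $G$ near $A$.}

\medskip
Let $\alpha_0$ be the standard contact form on $\R^{2n-1}$, and let $\lambda=\frac12\sum(x_idy_i-y_idx_i)$ on $\C^n$. Then $\zeta=\alpha_0+\lambda$ is the standard contact form on $Y=\R^{2n-1}\times\C^n$.

\begin{proposition}\label{pro:conf}
There is a map $F\colon M\to Y$, which is an immersion away from one point $x_0$, such that $F^*\zeta=g\alpha$ for a positive function $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: a contact thickening.} Choose $x_0$ with $\alpha(x_0)\neq0$, and write $\w=d\kappa$ near $x_0$. Then $e^{-\kappa}\alpha$ is a primitive of a symplectic form, and its Liouville vector field is non-zero at $x_0$. By the flow box and Darboux theorems, $e^{-\kappa}\alpha=e^s\alpha_0$ in coordinates $(q,s)\in\R^{2n-1}\times\R$ centred at $x_0$. A positive multiple of $\alpha$ is again the potential of an l.c.s. form. So we may assume that $\alpha=\alpha_0$ near a closed coordinate ball $D$ centred at $x_0$.

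Given a function $a$ and a $1$-form $\gamma$ on $M$, consider on $M\times\R$ the form
\[\hat\alpha=\alpha+d(au)+u\gamma,\]
where $u$ is the real coordinate. Along $u=0$,
\[\hat\alpha\wedge(d\hat\alpha)^n=du\wedge\bigl(a(d\alpha)^n+n\,\gamma\wedge\alpha\wedge(d\alpha)^{n-1}\bigr).\]
The bracket is pointwise linear in $(a,\gamma)$, and it equals $\Phi^n$ for $(a,\gamma)=(1,-\w)$. Near $D$ it is a positive multiple of $\Phi^n$ for $(a,\gamma)=(0,ds)$, after reversing $s$ if necessary. Interpolating, we get a form $\hat\alpha$ which is contact near $M\times\{0\}$, restricts to $\alpha$ on $M\times\{0\}$, and equals $\alpha_0+u\,ds$ over $D$. Let $\xi$ be the symplectic vector bundle $\ker\hat\alpha$ along $u=0$. Over $D$ it is $\ker\alpha_0\oplus\langle\partial_u,\partial_s\rangle$.

\emph{Step 2: the obstruction.} The space $\mathcal S$ of conformally symplectic linear maps $\C^n\to\C^{2n-1}$ is homotopy equivalent to $U(2n-1)/U(n-1)$. It is $(2n-2)$-connected, and $\pi_{2n-1}(\mathcal S)\cong\Z$ is generated by the sphere $U(n)/U(n-1)$.

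Let $D_0\subset D_1$ be concentric balls in the interior of $D$. The complement of $D_0$ has the homotopy type of a $(2n-1)$-complex, and $\ker\zeta$ is trivial. Hence over $M\setminus D_0$ there is a conformally symplectic bundle map $\xi\to\ker\zeta$. Trivializing $\xi$ over $D$, its restriction to $\partial D_1$ defines a class $m\in\pi_{2n-1}(\mathcal S)=\Z$.

\emph{Step 3: a local model with obstruction $m$.} Choose a smooth map $v\colon\R^{2n}\to\C^n$ which vanishes only at the origin and has degree $m$ around it. Let $X_s$ be the contact vector field on $Y$ with Hamiltonian
\[H_s(q,w)=\langle v(q,s),w\rangle,\]
cut off outside a large ball. Along $w=0$ we have $X_s=(0,iv)$. Let $\phi_s$ be the inverse of the isotopy generated by $-X_s$, so that $\partial_s\phi_s=d\phi_s(X_s)$. The map $(y,s)\mapsto\phi_s(y)$ pulls $\zeta$ back to a positive multiple of $\zeta+H_s\,ds$. Therefore
\[F_D(q,s)=\phi_s(q,0)\]
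pulls $\zeta$ back to a positive multiple of $\alpha_0$ on $D$.

On $D\setminus\{x_0\}$ put $\check v=v/|v|^2$, and for small $u$ define
\[G(q,s,u)=\phi_s\bigl(q,u\,\check v(q,s)\bigr).\]
Then $G^*\zeta$ is a positive multiple of $\alpha_0+u\,ds+u^2\check v^*\lambda$. Add to $\hat\alpha$ the term $u^2\rho\,\check v^*\lambda$, where $\rho$ is supported in $\operatorname{int}D\setminus\{x_0\}$ and equals $1$ near the closure of $D_1\setminus D_0$. This changes neither $\hat\alpha$ nor $d\hat\alpha$ along $u=0$. For small $\varepsilon$, the map $G$ is now an isocontact immersion near $A=(D_1\setminus D_0)\times(-\varepsilon,\varepsilon)$.

Along $u=0$ we have $dG|_\xi=d\phi_s\circ J$, where $J$ is the identity on $\ker\alpha_0$ and
\[J\partial_u=(0,\check v),\qquad J\partial_s=(0,iv).\]
The factor $d\phi_s$ is a conformally symplectic isomorphism defined over all of $D$. So the class of $dG|_\xi$ in $\pi_{2n-1}(\mathcal S)$ is that of $J$, which is $m$ times the generator.

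\emph{Step 4: gluing.} By step 3, the bundle map of step 2 can be deformed to agree with $dG$ over $D_1\setminus D_0$. Since $Y$ is contractible, we obtain a formal isocontact immersion of $(M\setminus D_0)\times(-\varepsilon,\varepsilon)$ in $Y$ which equals $dG$ near $A$. As $2n+1<4n-1$, (H1) gives an isocontact immersion equal to $G$ near $A$. Restrict it to $u=0$ and extend it by $F_D$ over $D_1$. The resulting map $F$ has the required properties, because $F_D$ is an immersion wherever $v\neq0$.
\end{proof}

\begin{proposition}\label{pro:strict}
Let $\tau\colon M\to\T^k$ be a map with $\ker d\tau\subset\ker\w$. There are a map $F\colon M\to S^{4n+1}$ and a constant $c>0$ such that $F^*(c\eta_{2n+1,1})=\alpha$ and $(F,\tau)$ is an embedding.
\end{proposition}

\begin{proof}
In suitable global coordinates on $Y$, $\zeta=dq_0+\sum_{j=1}^{2n-1}p_jdq_j$. Compose these coordinates with the map of proposition \ref{pro:conf}, and set $Q_j=q_j$, $P_0=1/g$ and $P_j=p_j/g$ for $j\geq1$. Then
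\[\alpha=\sum_{j=0}^{2n-1}P_jdQ_j,\]
and $f=(P,Q)\colon M\to\R^{4n}$ is an immersion away from $x_0$. Thus $F_0=(f,0)\colon M\to\R^{4n+1}$ pulls $\zeta'=dz+\sum P_jdQ_j$ back to $\alpha$.

A vector in the kernel of $d(F_0,\tau)$ is annihilated by $\alpha$, $d\alpha$ and $\w$, and hence by $\Phi$. So $(F_0,\tau)$ is an immersion. It follows that there is an open neighbourhood $\Delta$ of the diagonal of $M\times M$ such that every map $C^1$-close to $(F_0,\tau)$ is an immersion which separates the pairs of distinct points in $\Delta$.

Let $(x,y)\notin\Delta$, with, say, $x\neq x_0$. Choose a closed ball $D_x$ around $x$, not containing $y$, on which $f$ is an embedding. Take $4n+1$ compactly supported functions on $\R^{4n}$ whose supports miss $f(\partial D_x)$, and which near $f(x)$ are the constant $1$ and the coordinate functions. Their contact flows on $\R^{4n+1}$ preserve $\zeta'$, and the generating vector fields span the tangent space at $F_0(x)$. Composing $F_0$ with these flows on $D_x$, and leaving it unchanged elsewhere, gives smooth maps which still induce $\alpha$.

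By compactness, finitely many such deformations compose to a family $F_t$, with $t$ near $0$ in a Euclidean space, such that $F_t^*\zeta'=\alpha$ and $t\mapsto F_t(x)-F_t(y)$ is a submersion for all $(x,y)$ near $(M\times M)\setminus\Delta$. Since $4n<4n+1$, Sard's theorem gives a small $t$ for which this difference never vanishes there. Then $(F_t,\tau)$ is an embedding.

The dilation $(P,Q,z)\mapsto(\varepsilon P,\varepsilon Q,\varepsilon^2z)$ multiplies $\zeta'$ by $\varepsilon^2$. For small $\varepsilon$ it takes $F_t(M)$ into a Darboux chart for the contact form $\eta_{2n+1,1}$ on $S^{4n+1}$. This gives $F$, with $c=\varepsilon^{-2}$.
\end{proof}

\section{Exact locally conformal symplectic structures}\label{sec:exact}

The optimality in theorem \ref{thm:exact}, and several later constructions, use the existence theorem of Bertelson and Meigniez \cite[Theorem A]{BM}, which extends that of \cite{EMu}.

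\medskip\noindent\textbf{(H2)} \emph{Let $\w$ be a closed non-exact $1$-form on a closed manifold $M$. Every non-degenerate $2$-form on $M$ is homotopic, through non-degenerate forms, to a $d_\w$-closed one, whose class in $H^2_\w(M)$ may be prescribed.}

\begin{proof}[Proof of theorem \ref{thm:exact}]
We first check that the model is l.c.s. The Liouville vector field of $\eta=\eta_{N,k}$ on $\R^{2N}\times T^*\T^{k-1}$ is transverse to $S^{2N+k-2}\times\T^{k-1}$, so $\eta$ is a contact form there. With $r=N+k-1$ we get
\[\Phi_{N,\mu}^r=-r\mu_1\,d\theta_1\wedge\eta\wedge(d\eta)^{r-1}\neq0.\]

By Stokes' theorem $\Lambda\neq0$. We can write $\w=\sum\mu_j\w_j$, where the $\w_j$ are closed with integral periods. Hence $\w=\tau^*\w_\mu$ for a map $\tau\colon M\to\T^k$. Take $F$ from proposition \ref{pro:strict}, and view $S^{4n+1}$ as the subsphere of $S^{2N+k-2}$ on which all $p_j$, and the $x_i,y_i$ with $i>2n+1$, vanish. Then $\Psi=(F,\tau)$ is the required embedding.

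For the optimality, let $M=\Sigma^n$ with $\Sigma$ a surface of genus two. By (H2), $M$ has an exact l.c.s. form with period lattice $\Z$ which is homotopic to a product symplectic form. Suppose that it embeds conformally in $S^{2N-1}\times S^1$ with $N\leq2n$. We may assume $N=2n$. The normal bundle $\nu$ is then a symplectic bundle of real rank $2n$. The target has no cohomology in even degrees strictly between $0$ and $4n$. Hence $c(\nu)=c(TM)^{-1}$, and $\langle c_n(\nu),[M]\rangle=2^n$. But $c_n(\nu)$ is the Euler class of $\nu$, which is the restriction of the Poincar\'e dual of $M$. This lies in $H^{2n}(S^{4n-1}\times S^1)=0$, a contradiction.
\end{proof}

\section{Twisted classes and finite classifying complexes}\label{sec:tw}

In this section we solve the homotopy problem behind theorem \ref{thm:general}. We also keep track of the Lee form up to a bounded error, which will later allow us to make conformal factors constant.

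Let $\vartheta$ be a closed $1$-form on a manifold, and let $f$ be a continuous map from $M$ to it with $f^*[\vartheta]=[\w]$. There is a continuous function $g$ on $M$ with $f^*\vartheta=\w+dg$, in the sense of integrals along paths. We call $\max g-\min g$ the \emph{defect} of $f$. If the integrals of $\vartheta$ along the tracks of a homotopy are bounded by $C$ in absolute value, the homotopy changes the defect by at most $2C$. The map $f$ pulls back twisted classes, by $\beta\mapsto e^{-g}f^*\beta$ in the smooth case. This pull-back is homotopy invariant and well defined up to a positive factor.

\begin{proposition}\label{pro:class}
Given $n$ and $(\Lambda,V)$, there are a finite connected simplicial complex $B$ of dimension at most $2n$, a map $p$ from $B$ to a torus with a closed $1$-form $\vartheta_T$, a class $b\in H^2(B;\R_\chi)$, where $\chi$ is the monodromy of $p^*\vartheta_T$, and a constant $C$, with the following properties.
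\begin{enumerate}
\item For every closed l.c.s. $2n$-manifold $(M,\Phi)$ of type $(\Lambda,V)$ there is $f\colon M\to B$ such that $(pf)^*[\vartheta_T]=[\w]$, the defect of $pf$ is at most $C$, and $f^*b$ is a positive multiple of $[\Phi]$.
\item The period lattice of $p^*\vartheta_T$ is non-zero. It equals $\Lambda$ if $\Lambda\neq0$ and $\dim_\Q V<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Two finiteness lemmas}

The first lemma is a standard argument of Wall \cite{Wa}.

\begin{lemma}\label{lem:wall}
Let $X$ be a connected CW complex whose fundamental group $G$ is free abelian of finite rank. Suppose that the homology $H_i(\tilde X)$ of its universal cover is finitely generated over $\Z G$ for $i\leq2n$. Then every map from a finite complex $A$ to $X$ can be made $2n$-connected by attaching to $A$ finitely many cells of dimension at most $2n$.
\end{lemma}

\begin{proof}
Finitely many cells of dimension at most $2$ make $A$ connected and the map an isomorphism on $\pi_1$. Suppose that the map is $(i-1)$-connected, with $2\leq i\leq2n$. Then $\pi_i(X,A)=H_i(\tilde X,\tilde A)$, which is finitely generated because $\Z G$ is Noetherian. Attach $i$-cells along a set of generators.
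\end{proof}

The second lemma is where we use Baumslag's device. Fix a finite generating set of $e^\Lambda$. Let $G'\subset\R^{>0}$ be the group generated by $2,\dots,n$ and by the numbers $x+l$, where $x$ is in the generating set and $l=0,\dots,n$. Let $R$ be the ring generated by $G'$. Its field of fractions is $K$.

\begin{lemma}\label{lem:tensor}
Let $P$ be a finitely generated $R$-module and let $1\leq j\leq n$. Then the tensor power $P^{\otimes j}$ over $\Z$ is finitely generated over $\Z G'$ for the diagonal action.
\end{lemma}

\begin{proof}
The module $P^{\otimes j}$ is finitely generated over $S=R^{\otimes j}$. So it suffices to show that $S$ is finite over the subring $S_0$ generated by the elements $g^{\otimes j}$, $g\in G'$. This subring contains $1/n!$.

For a generator $x$, let $x_1,\dots,x_j\in S$ be its copies in the $j$ factors. The monic polynomial $\prod_i(t+x_i)$ takes the value $(x+l)^{\otimes j}\in S_0$ at $t=l$, for $l=0,\dots,j$. By Lagrange interpolation its coefficients lie in $S_0$. So each $x_i$ is integral over $S_0$, and the $S_0$-algebra generated by all the $x_i$, for all $x$, is finite over $S_0$. For $0\leq l\leq n$ this algebra contains
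\[(x_i+l)^{-1}=\bigl((x+l)^{-1}\bigr)^{\otimes j}\prod_{i'\neq i}(x_{i'}+l).\]
Hence it is all of $S$.
\end{proof}

\subsection{Complexes over a torus}

Let $T$ be a torus with a closed $1$-form $\vartheta_T$ of monodromy $\chi$. Triangulate $T$ and order its vertices. For a closed simplex $s$, let $\R_\chi(s)$ be the group of sections of $\R_\chi$ over $s$. It is identified with $\R_\chi(s')$ for each face $s'$ of $s$. A \emph{system} $L$ is a choice of subgroups $L_v\subset\R_\chi(v)$ at the vertices. We put $L_s=\bigcap_{v\in s}L_v\subset\R_\chi(s)$.

Define a simplicial set $X_L$ as follows. Its $m$-simplices are the pairs $(\sigma,z)$, where $\sigma$ is a possibly degenerate $m$-simplex of $T$, with image $s$, and $z$ is a normalized $2$-cocycle on $\Delta^m$ with values in $L_s$. We identify $X_L$ with its realization. It projects to $T$, and it has a tautological class $b_L\in H^2(X_L;\R_\chi)$, given by evaluating $z$ on $2$-simplices.

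Let $\tau\colon M\to T$ be simplicial, and order the vertices of $M$ so that $\tau$ is monotone. Let $z$ be a twisted $2$-cocycle on $M$ whose values on the faces of each simplex $\sigma$ lie in $L_{\tau(\sigma)}$. Then $z$ defines a lift $M\to X_L$ of $\tau$ which pulls $b_L$ back to $[z]$.

A \emph{complex over $T$} is a CW complex $A$ covered by subcomplexes $A(s)$, one for each simplex $s$, such that $A(s)\cap A(s')=A(s\cap s')$. Maps and homotopies \emph{over $T$} are those which respect these subcomplexes. Inverse images of simplices make $X_L$ a complex over $T$, and likewise $M$ when $\tau$ is given.

\begin{lemma}\label{lem:lift}
Suppose that the groups $L_v$ are finitely generated. Then there are a finite complex $B$ over $T$, of dimension at most $2n$, and a map $\iota\colon B\to X_L$ over $T$, with the following property. If $\dim A\leq2n$, every map $A\to X_L$ over $T$ is homotopic over $T$ to $\iota f$ for a cellular map $f\colon A\to B$ over $T$. Moreover $B$ is connected and $\pi_1(B)\to\pi_1(T)$ is onto.
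\end{lemma}

\begin{proof}
The complex $X_L(s)$ contains $s$ as the zero section and has the same $1$-skeleton. So it is simply connected. It is built by attaching, for each face $s'$ of $s$, the space $s'\times K(L_{s'},2)$ along $\partial s'\times K(L_{s'},2)$. Each $K(L_{s'},2)$ is homotopy equivalent to a finite product of copies of $\C P^\infty$. Hence the homology groups of $X_L(s)$ are finitely generated.

By induction on $\dim s$ and lemma \ref{lem:wall}, enlarge $\bigcup_{s'\subsetneq s}B(s')$ to a finite complex $B(s)$ with a $2n$-connected map to $X_L(s)$. Let $B$ be the union of the $B(s)$. We construct $f$ and the homotopy cell by cell. For a cell of $A$ we take the smallest $s$ such that $A(s)$ contains it, and use that $B(s)\to X_L(s)$ is $2n$-connected. The last assertion holds because each $B(s)$ is non-empty and connected.
\end{proof}

We write $p\colon B\to T$ for the composition of $\iota$ with the projection, and $b=\iota^*b_L$. Note that $p(B(s))\subset s$.

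\begin{proof}[Proof of proposition \ref{pro:class}]
It suffices to find a finite CW complex with properties (1) and (2). Indeed, we can replace it by a homotopy equivalent finite simplicial complex, and then push the maps $f$ into the $2n$-skeleton by simplicial approximation. By compactness, both operations change the defects by a bounded amount.

\emph{First case: $\Lambda\neq0$ and $\dim_\Q V<\infty$.} Take $T=\T^k$ and $\vartheta_T=\w_\mu$. Let each $L_v$ be a finitely generated subgroup which spans $V_\chi(v)$ over $\Q$. Then $L_s$ spans $V_\chi(s)$ over $\Q$ for each $s$. Let $B$ be given by lemma \ref{lem:lift}.

Given $M$, choose a map to $T$ which pulls $\w_\mu$ back to $\w$, and let $\tau$ be a simplicial approximation to it. A positive multiple of $[\Phi]$ is represented by a cocycle with values in $V_\chi$. After multiplication by a suitable positive integer, this cocycle defines a lift $M\to X_L$ of $\tau$. Lemma \ref{lem:lift} then gives $f\colon M\to B$. The homotopies from the original map to $\tau$, and from $\tau$ to $pf$, have their tracks inside simplices of $T$. So the defect of $pf$ is bounded independently of $M$.

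\emph{Second case: any other pair $(\Lambda,V)$.} Let $T$ be a torus with a linear form $\vartheta_T$ such that $\chi\colon\pi_1(T)\to G'$ is an isomorphism. Let $P\subset V$ be the $R$-module generated by a $K$-basis of $V$. Let $E$ be the complex $X_L$ for the system $L_v=P_\chi(v)$.

The fundamental group of $E$ is $G'$. Its universal cover is $\tilde T\times K(P,2)$, with the diagonal action. The odd homology of $K(P,2)$ vanishes, and $H_{2j}(K(P,2))$ is naturally a subgroup of $P^{\otimes j}$. These two facts are clear for free abelian groups of finite rank, and they pass to the torsion free group $P$ by direct limits. By lemma \ref{lem:tensor} and the Noetherian property, lemma \ref{lem:wall} applies to $E$. So there is a finite subcomplex $A\subset E$, of dimension at most $2n$, into which every map from a $2n$-complex to $E$ can be deformed.

Since $A$ is finite, it lies in $X_L$ for a system $L$ of finitely generated groups. Take $B$ from lemma \ref{lem:lift} for this $L$. The inclusion $A\to X_L$ then factors through $B$ up to homotopy.

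Now let $M$ be of type $(\Lambda,V)$. As $e^\Lambda\subset G'$, there is a simplicial map $\tau\colon M\to T$ with $\tau^*[\vartheta_T]=[\w]$. Clearing denominators by a positive element of $R$, we represent a positive multiple of $[\Phi]$ by a cocycle with values in $P_\chi$. This gives a map $M\to E$, and hence a map $f_0\colon M\to B$. It satisfies (1), except for the bound on the defect.

To obtain this bound, consider the map $(\sigma,z)\mapsto(\sigma,2z)$ of $X_L$. It is a map over $T$, so lemma \ref{lem:lift} yields a map $\phi\colon B\to B$ over $T$ with $\phi^*b=2b$. Let $B'$ be the mapping torus of $\phi$, and define
\[p'\colon B'\to T\times S^1,\qquad p'(x,t)=\bigl((1-t)p(x)+t\,p\phi(x),\,t\bigr),\]
where the convex combination is taken in a simplex $s$ with $x\in B(s)$. Give $T\times S^1$ the form $\vartheta'=\vartheta_T+\epsilon(\log2)\,dt$. By the Wang sequence, $b$ extends to a twisted class $b'$ on $B'$ for a suitable sign $\epsilon=\pm1$.

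Under the suspension semiflow $\varphi_t$ of $B'$, the whole trajectory of a point of $B(s)$ projects into $s\times S^1$. Write $(pf_0)^*\vartheta_T=\w+dg_0$. Choose a continuous function $t\geq0$ on $M$ such that $g_0+\epsilon(\log2)t$ is constant, and put
\[f(x)=\varphi_{t(x)}(f_0(x)).\]
Then $f$ is homotopic to $f_0$ in $B'$. The defect of $p'f$ is at most twice the largest oscillation of a primitive of $\vartheta_T$ on a simplex of $T$. So $(B',p',b')$ satisfies (1). Its period lattice is $\log G'\neq0$.
\end{proof}

\section{Deforming maps into conformal embeddings}\label{sec:emb}

We now prove an l.c.s. version of Gromov's symplectic embedding theorem. In the range of dimensions that we need, general position is enough.

\begin{proposition}\label{pro:emb}
Let $(M,\Phi)$ be a closed l.c.s. $2n$-manifold, and let $(W,\Omega)$ be an l.c.s. manifold with Lee form $\vartheta$ and $\dim W\geq4n+2$. Let $f_0\colon M\to W$ be a smooth map such that $f_0^*\vartheta=\w+dg_0$ and $e^{-g_0}f_0^*\Omega-\Phi$ is $d_\w$-exact. Then there is an embedding $\Psi\colon M\to W$ with $\Psi^*\Omega=e^h\Phi$, such that $\Psi$ and $h$ are arbitrarily $C^0$-close to $f_0$ and $g_0$.
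\end{proposition}

\begin{proof}
For a map $f$ which is $C^0$-close to $f_0$, let $g_f(x)$ be $g_0(x)$ plus the integral of $\vartheta$ along the short geodesic from $f_0(x)$ to $f(x)$. Then $f^*\vartheta=\w+dg_f$. Put $\sigma_f=e^{-g_f}f^*\Omega$. By the homotopy formula, $\sigma_{f'}-\sigma_f=d_\w\beta$ for a $1$-form $\beta$, which is $C^1$-small if $f'$ is sufficiently $C^2$-close to $f$.

\emph{Step 1: a normal symplectic plane.} On injective linear maps $A\colon T_xM\to T_yW$, the assignment $A\mapsto A^*\Omega$ is a submersion. Skew forms with an $r$-dimensional kernel form a submanifold of codimension $r(r-1)/2$. By jet transversality, for a generic embedding $f$ the set $\ker\sigma_f\subset TM$ is a finite union of manifolds of dimension at most
\[\max_r\bigl(2n+r-r(r-1)/2\bigr)=2n+1.\]
The $\Omega$-orthogonal $\mathcal N$ of $df(TM)$ is a vector bundle of rank at least $2n+2$, and $\mathcal N\cap df(TM)=df(\ker\sigma_f)$.

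Let $D\subset M$ be a closed ball, and trivialize $\mathcal N$ near $D$. By Sard's theorem some constant section $u$ is nowhere tangent to $f(M)$. Then $\Omega(u,\cdot)$ is nowhere zero on $\mathcal N$. So there is a section $v$ of $\mathcal N$ near $D$ with $\Omega(u,v)=1$.

\emph{Step 2: twisting.} Let $f$, $D$, $u$ and $v$ be as in step 1. Let $a$ and $\varphi$ be smooth functions, with $a$ supported in the interior of $D$. We claim that there is an embedding $f'$, arbitrarily $C^0$-close to $f$, with
\begin{equation}\label{eq:twist}
\sigma_{f'}=\sigma_f+d_\w(a^2d\varphi).
\end{equation}

Near $f(D)$ write $\vartheta=d\kappa$, so that $\Omega_0=e^{-\kappa}\Omega$ is symplectic. The function $\kappa_M=\kappa\circ f-g_f$ is a primitive of $\w$ on $D$. For all $f'$ close to $f$ we have $\sigma_{f'}=e^{\kappa_M}f'^*\Omega_0$ on $D$.

Choose a submanifold $W'$ of codimension two which contains $f(D)$ and is tangent along it to the $\Omega$-orthogonal of $\langle u,v\rangle$. After shrinking, $W'$ is symplectic with trivial normal bundle. So it has a neighbourhood $W'\times D^2_\delta$ on which $\Omega_0=\Omega_0|_{W'}+dx\wedge dy$. Put $f'=f$ outside $D$, and on $D$ put
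\[f'=(f,w),\qquad w=\sqrt{2/m}\;e^{-\kappa_M/2}\,a\,e^{im\varphi}.\]
For large $m$ this is an embedding close to $f$. Since $w^*(dx\wedge dy)=d(e^{-\kappa_M}a^2d\varphi)$, equation \eqref{eq:twist} holds.

\emph{Step 3: conclusion.} Approximate $f_0$ by an embedding $f$, and write $\Phi-\sigma_f=d_\w\beta$. The form $\beta$ is a finite sum of terms $a^2d\varphi$ as in step 2. To see this, take a partition of unity $\sum\rho_i^2=1$ subordinate to coordinate balls, and use, for a large constant $C$,
\[\rho_i^2\beta_l\,dx_l=\bigl(\rho_i\sqrt{\beta_l+C}\bigr)^2dx_l+\bigl(\rho_i\sqrt C\bigr)^2d(-x_l).\]
Add these terms one at a time by step 2. Before each addition, make the current embedding generic by an arbitrarily $C^2$-small perturbation. We end with an embedding $f$ such that $\sigma_f=\Phi+d_\w\beta'$, where $\beta'$ is as $C^1$-small as we wish.

We finish with Moser's argument, as in \cite{BK}. The forms $\sigma_t=\Phi+t\,d_\w\beta'$, $0\leq t\leq1$, are non-degenerate. Define $Z_t$ by $i_{Z_t}\sigma_t=-\beta'$. Then
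\[\mathcal L_{Z_t}\sigma_t+d_\w\beta'=\w(Z_t)\sigma_t.\]
So the time one map $\psi$ of $Z_t$ satisfies $\psi^*\sigma_f=e^{h'}\Phi$. Here $h'$ is small and $\psi$ is $C^0$-close to the identity. Take $\Psi=f\circ\psi$ and $h=g_f\circ\psi+h'$.
\end{proof}

\section{Universal models for arbitrary l.c.s. structures}\label{sec:gen}

To make conformal factors constant we use Gromov's theorem on directed embeddings (\cite{Gr}, \cite[\S4.5]{EM}).

\medskip\noindent\textbf{(H3)} \emph{Let $W\subset U$ be a submanifold of positive codimension with no closed component. Let $\mathcal A$ be an open subset of the Grassmann bundle of $(\dim W)$-planes in $TU$. If the plane field $TW$ is homotopic, along $W$, to one with values in $\mathcal A$, then the inclusion is isotopic to an embedding whose tangent planes lie in $\mathcal A$.}

\begin{proof}[Proof of theorem \ref{thm:general}]
Let $B$, $p$, $\vartheta_T$ and $b$ be as in proposition \ref{pro:class}. Embed $B$ in $\R^{4n+1}$, and let $N$ be a compact smooth regular neighbourhood of it. The double $DN$ of $N$ is a closed hypersurface of $\R^{4n+2}$. Hence $U_0=DN\times S^1$ is a parallelizable closed manifold of dimension $4n+2$. It contains $B$, and there is a retraction $r\colon U_0\to B$. Let $\vartheta$ be the pull-back of $\vartheta_T$ by a smooth map homotopic to $pr$. It is not exact.

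\emph{Conformal embeddings.} By (H2), $U_0$ has an l.c.s. form with Lee form $\vartheta$ and class $r^*b$. Let $M$ be of type $(\Lambda,V)$, and smooth the map $M\to B\subset U_0$ of proposition \ref{pro:class}. It satisfies the hypotheses of proposition \ref{pro:emb} for a suitable choice of the additive constant in $g_0$. So $M$ embeds conformally in $U_0$.

\emph{Constant conformal factor.} Let $U=U_0\times\T^2$, and pull $\vartheta$ and $r^*b$ back to $U$. By (H2), $U$ has an l.c.s. form $\Omega$, with this Lee form and class, which is homotopic to a product of non-degenerate forms.

Let $W\subset U_0\times\{0\}$ be the complement of a closed ball disjoint from $B$. Its tangent planes are symplectic for the product form, so they are homotopic to $\Omega$-symplectic planes. By (H3), after an isotopy we may assume that $\Omega_W=\Omega|_W$ is non-degenerate. The normal bundle of $W$ is still trivial. Fix a compact neighbourhood $W_1$ of $B$ in $W$, with smooth boundary.

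Choose a function $H$ on $U$ which vanishes on a neighbourhood of $W_1$ in $W$ and has $dH\neq0$ along $W_1$. Define $Z$ by $i_Z\Omega=d_\vartheta H$. Then
\[\mathcal L_Z\Omega=\vartheta(Z)\Omega,\qquad Z(H)=\vartheta(Z)H.\]
Along $W_1$ the field $Z$ is non-zero and $\Omega$-orthogonal to $W$, so it is not tangent to $W$. Its flow therefore gives an embedding $j\colon W_1\times[-\delta,\delta]\to U$ with $H\circ j=0$. Let $t$ be the second coordinate. Then $i_{\partial_t}j^*\Omega=j^*d_\vartheta H=0$, and on each slice $j^*\Omega$ is a positive multiple of $\Omega_W$. So $j^*\Omega$ is a positive multiple of the pull-back of $\Omega_W$.

By compactness of $B$, the maps $M\to B\subset W$ of proposition \ref{pro:class} have uniformly bounded defect with respect to $\vartheta|_W$. Smooth them, and apply proposition \ref{pro:emb} to a suitable constant multiple of $\Phi$. We obtain a constant $C'>0$, independent of $M$, and for each $M$ an embedding $\psi\colon M\to W_1$ and a constant $c>0$ with
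\[\psi^*(c\,\Omega_W)=e^h\Phi,\qquad|h|\leq C'.\]
Now multiply $\Omega$, once and for all, by a positive function on $U$ so that
\[j^*\Omega=e^{C't/\delta}\,\Omega_W,\]
with $\Omega_W$ the form fixed above. Then
\[\Psi(x)=j\bigl(\psi(x),-\delta h(x)/C'\bigr)\]
is an embedding with $\Psi^*(c\Omega)=\Phi$. Since an l.c.s. form determines its Lee form, $\Psi$ pulls the Lee form of $\Omega$ back to $\w$.
\end{proof}

\section{Universal models with prescribed period lattice}\label{sec:full}

The obstruction to full models comes from Galois conjugates of the twisted class. There can be infinitely many of them, whereas a compact model has finite dimensional cohomology.

\begin{proof}[Proof of theorem \ref{thm:full}]
Under the hypotheses of (1) we have $\dim_\Q V<\infty$. The models of section \ref{sec:gen} have the period lattice of $B$, which is $\Lambda$ by proposition \ref{pro:class}.

For (2), suppose that $(U,\Omega)$ is such a manifold, and put $G=e^\Lambda$. The monodromy of $U$ takes values in $G$, so $H^2(U;\R_\chi)=\R\otimes_KH^2(U;K_\chi)$. Write $[\Omega]=\sum r_i\otimes b_i$, a finite sum in which the $r_i\in\R$ are linearly independent over $K$.

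Let $M$ be a closed parallelizable $2n$-manifold with a closed $1$-form of period lattice $\Lambda$, and let $0\neq a\in H^2(M;K_\chi)$. By (H2), $a$ is the class of an l.c.s. form. This form is of type $(\Lambda,V)$, because $V$ contains a positive multiple of $K$. So there is a map $\Psi\colon M\to U$, compatible with the monodromies, such that $\sum r_i\otimes\Psi^*b_i=r\otimes a$ with $r\neq0$. Applying $K$-linear functionals dual to the $r_i$, we find that
\begin{equation}\label{eq:pull}
\Psi^*b_i=y\,a\qquad\text{for some $i$ and some $y\in K^*$}.
\end{equation}
We shall choose $M$ and $a$ so that \eqref{eq:pull} is impossible.

For $1\leq j<n$ and $m\geq1$, let $M_{j,m}$ be the connected sum of $m$ copies of $(S^2)^j\times S^{2n-2j}$ and $m(2^j-1)+1$ copies of $S^1\times S^{2n-1}$. It is stably parallelizable, of even dimension and of Euler characteristic zero. Hence it is parallelizable \cite{BrK}. We trivialize local systems on the simply connected summands by fixed paths to the base point. Classes of degree two on these summands then extend by zero to twisted classes on $M_{j,m}$.

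\emph{The case $n\geq k+2$.} Put $j=k+1$. For a tuple $I=(\iota_1,\dots,\iota_j)$ of field embeddings $K\to\C$, define a character $N_I$ of $K^*$ and an operation on twisted classes of degree two by
\[N_I(y)=\prod_{l=1}^j\iota_l(y),\qquad
I(a)=\iota_1a\cup\dots\cup\iota_ja\in H^{2j}(\,\cdot\,;\C_{N_I\circ\chi}).\]
The operation commutes with pull-back, and $I(ya)=N_I(y)I(a)$.

Let $x\in G$ be transcendental. Choose $I$ so that $\iota_1(x),\dots,\iota_j(x)$ are algebraically independent. The field $F=\Q(N_I(G))$ has transcendence degree at most $k<j$. So some $\iota_l(x)$ is transcendental over $F$, and has an infinite orbit under $\operatorname{Aut}(\C/F)$. For $\gamma$ in this group, the characters $N_{\gamma I}$ all agree on $G$. On the other hand, the values $N_{\gamma I}(x+q)$, $q\in\Z$, determine the set $\{\gamma\iota_l(x)\}_l$. Hence infinitely many of the $N_{\gamma I}$ are distinct.

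Let $m$ exceed the number of $2j$-simplices in a triangulation of $U$. Choose tuples $I_1,\dots,I_m$ whose characters are distinct but agree on $G$. Distinct characters are linearly independent, so there are $y_1,\dots,y_m\in K^*$ for which the matrix $(N_{I_l}(y_s))$ is invertible.

Take $M=M_{j,m}$. Its first Betti number is at least $k$, so it has a closed $1$-form with period lattice $\Lambda$. Let $a$ be $y_s(h_1+\dots+h_j)$ on the $s$-th simply connected summand, where $h_1,\dots,h_j$ are the standard generators of $H^2((S^2)^j;\Z)$. On the cycle $(S^2)^j\times\{\mathrm{pt}\}$ of that summand, $I_l(a)$ takes the value $j!\,N_{I_l}(y_s)$. So $I_1(a),\dots,I_m(a)$ are linearly independent.

By \eqref{eq:pull}, the classes $I_1(b_i),\dots,I_m(b_i)$ are linearly independent too. They lie in the cohomology of $U$, in degree $2j$, with coefficients in one and the same local system of rank one. This contradicts the choice of $m$.

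\emph{The case $k=1$.} Only $n=2$ remains. Here $G$ is generated by a transcendental number $t$, and $K=\Q(t)$. Denote by a bar the automorphism $t\mapsto t^{-1}$. It sends $K_\chi$ to $K_{\chi^{-1}}$, so $b_i\cup\bar b_i$ is an untwisted class in $H^4(U;K)$. The values of these classes on $H_4(U;\Z)$ generate a finitely generated subgroup $\Gamma$ of $\Q(t)$. The non-zero elements of $\Gamma$ have a bounded number of zeros and poles.

Take $M=M_{1,1}$, and $a=h_1+t^mh_2$ on its summand $S^2\times S^2$. By \eqref{eq:pull},
\[y\bar y\,(t^m+t^{-m})=\langle b_i\cup\bar b_i,\Psi_*[M]\rangle\in\Gamma.\]
Since $y$ has rational coefficients, $y$ and $\bar y$ have the same order at each point of the unit circle. Hence the left-hand side has odd order at each of the $2m$ solutions of $t^{2m}=-1$. This is impossible for large $m$.
\end{proof}

\begin{remark}\label{rem:range}
For large $k$, some lower bound on $n$ is needed in theorem \ref{thm:full}(2). The second case in the proof of proposition \ref{pro:class} only uses that the periods of $\w$ lie in $\Lambda'=\log G'$. So, for the given $n$, it produces a model with period lattice $\Lambda'$ which is universal for the type $(\Lambda',V)$, although $G'$ may contain transcendental numbers.
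\end{remark}

\section{Conclusions and future work}

We have found the smallest manifold $S^{2N-1}\times S^1$ which is universal for exact l.c.s. $2n$-manifolds with period lattice $\Z$. We have also shown that a family of closed l.c.s. $2n$-manifolds has a compact universal model exactly when it has a common type. Full models of type $(\Lambda,V)$, with $\Lambda\neq0$, exist for all $n$ exactly when $\dim_\Q V<\infty$.

Some questions remain open. We do not know the least possible dimension of the models in theorem \ref{thm:general}, nor in theorem \ref{thm:exact} when $k\geq2$. For lattices with transcendental exponentials in the range $k\geq2$, $2\leq n\leq k+1$, we have not determined which ones admit full models; by remark \ref{rem:range}, some do. Finally, the models of theorem \ref{thm:general} come from an $h$-principle, and explicit ones would be of interest.

\begin{thebibliography}{99}

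\bibitem{BK} Bande, G.; Kotschick, D.: Moser stability for locally conformally symplectic structures. Proc. Amer. Math. Soc. 137 (2009), 2419--2424.

\bibitem{Bau} Baumslag, G.: Subgroups of finitely presented metabelian groups. J. Austral. Math. Soc. 16 (1973), 98--110.

\bibitem{Baz} Bazzoni, G.: Locally conformally symplectic and K\"ahler geometry. EMS Surv. Math. Sci. 5 (2018); arXiv:1711.02440.

\bibitem{BM} Bertelson, M.; Meigniez, G.: Conformal symplectic structures, foliations and contact structures. J. Symplectic Geom.; arXiv:2107.08839.

\bibitem{BrK} Bredon, G. E.; Kosinski, A.: Vector fields on $\pi$-manifolds. Ann. of Math. 84 (1966), 85--90.

\bibitem{EM} Eliashberg, Y.; Mishachev, N.: Introduction to the $h$-principle. Graduate Studies in Mathematics 48, Amer. Math. Soc. (2002).

\bibitem{EMu} Eliashberg, Y.; Murphy, E.: Making cobordisms symplectic. J. Amer. Math. Soc. 36 (2023); arXiv:1504.06312.

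\bibitem{Gr} Gromov, M.: Partial differential relations. Springer (1986).

\bibitem{KM} Kropholler, P. H.; Mullaney, J.: Cohomological finiteness conditions for a class of metabelian groups. arXiv:1208.1083.

\bibitem{Le} L\^e, H.-V.: Universal spaces for manifolds equipped with a closed integral $k$-form. arXiv:0805.0345.

\bibitem{MMP} Marrero, J. C.; Mart\'{\i}nez Torres, D.; Padr\'on, E.: Universal models via embedding and reduction for locally conformal symplectic structures. Ann. Global Anal. Geom. 40 (2011); arXiv:1101.0194.

\bibitem{Ti} Tischler, D.: Closed $2$-forms and an embedding theorem for symplectic manifolds. J. Differential Geom. 12 (1977), 229--235.

\bibitem{Wa} Wall, C. T. C.: Finiteness conditions for CW-complexes. Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}
\end{document}
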